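\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Small mass propagators and the exact van Dam-Veltman-Zakharov discontinuity for Siegel-Zwiebach fields of arbitrary Young symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The massive Siegel-Zwiebach graviton in $D=26$ is known to have a transverse-traceless propagator with a finite massless limit. We extend this result to every massive bosonic particle, labelled by a Young diagram $\lambda$, in every dimension $D\ge4$, and we determine what the limit describes. We construct a local covariant gauge in which the leading tensor has the transverse-traceless propagator and all Stueckelberg and ghost propagators stay finite as well. The second property fails in the gauge previously used for the graviton. A finite-field-dependent BRST (FFBRST) transformation links the new gauge to one of unitary type. For conserved sources, the limiting residue is a sum of massless exchanges, one for each allowed diagram obtained from $\lambda$ by removing a horizontal strip with an even number of boxes. We compute all the weights in closed form. They are given by Kuperberg's Pfaffian for off-diagonally symmetric alternating sign matrices, evaluated on the contents of the removed boxes, and they are strictly positive. Consequently the van Dam-Veltman-Zakharov discontinuity is absent if and only if the field is a differential form.
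\end{abstract}

\section{Introduction}

The theory of a massive spin-two particle goes back to Fierz and Pauli \cite{FP}, and its massless limit raises two separate difficulties. The first is that the propagator contains inverse powers of the mass $m$. The second, found by van Dam and Veltman \cite{vDV} and by Zakharov \cite{Zak} (vDVZ), is that even between conserved sources, where those powers drop out, the limit differs from linearized general relativity. A review can be found in \cite{Hin}. Both questions arise for any massive particle with spin. They are natural in string theory, whose spectrum contains, besides the spin-two state, infinitely many tensors of mixed symmetry.

Siegel and Zwiebach (SZ) extracted from the open bosonic string a gauge-invariant action for the massive spin-two field in $D=26$ \cite{SZ1}. Park and Lee \cite{PL} used it to propose a transverse-traceless (TT) graviton propagator that is finite at $m=0$. Pandey and Thibes \cite{PT} derived this propagator by BRST quantization and related it to the unitary gauge by a FFBRST transformation \cite{JM}; see also \cite{Pan}. Beyond spin two, the orthosymplectic construction of \cite{SZ2,Sie} supplies gauge-invariant actions for general representations, together with a Feynman gauge that is regular at $m=0$ but is not TT. Families of covariant gauges are given in \cite{AK,As1,As2}, and Lindwasser \cite{Lin} has obtained all propagators, auxiliary fields included, for totally symmetric fields in any dimension.

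The discontinuity is well understood for totally symmetric tensors, through the current exchanges of Francia, Mourad and Sagnotti \cite{FMS1,FMS2}, the string-localized fields of \cite{MRS}, and the recent on-shell analysis of Haslehner, Kaiser, Serra and Weiler \cite{HKSW}. Mixed-symmetry exchanges are discussed in \cite{CFMS,ST}, and the traceless projectors that enter them are known \cite{Naz,BGH}. We are not aware of a previous determination, for a general Young diagram, of the strength with which each massless particle survives in the limit.

Here we treat both questions for any $D\ge4$ and any diagram $\lambda$ with $\ell\le(D-1)/2$ rows. Such diagrams account for all tensor representations of the massive little group, and so for every multiplet at every mass level of the bosonic string. (For $2\ell=D-1$ the two duality components are taken together.) Our first result is a local gauge in which the leading tensor has the TT propagator and \emph{all} propagators are finite at $m=0$. This strengthens \cite{PT} already for the graviton, because in the TT gauge used there the vector propagator grows like $m^{-2}$. Our second and main result is that a massless particle with diagram $\mu$ survives precisely when $\lambda/\mu$ is a horizontal strip with an even number $n$ of boxes, and that its weight is
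\begin{equation}\label{main}
w_{\lambda\mu}=\prod_{1\le i<j\le n}\frac{x_i+x_j-1}{x_i-x_j}\;
\Pf\left[\frac{x_i-x_j}{(x_i+x_j)(x_i+x_j-1)}\right]_{1\le i,j\le n}.
\end{equation}
The numbers $x_1,\dots,x_n$ are the shifted contents of the removed boxes,
\begin{equation}\label{content}
x=(\text{column})-(\text{row})+\frac{D-2}{2}\,.
\end{equation}
The Pfaffian is the rational form of a six-vertex partition function evaluated by Kuperberg \cite{Kup}. What is new is its identification with the vDVZ weights. The other tools we borrow are the action of \cite{SZ2}, Nazarov's product formula for traceless projectors \cite{Naz}, the Batalin-Vilkovisky ghosts \cite{BV} and the FFBRST Jacobian of Lavrov and Lechtenfeld \cite{LL}.

Section {\bf 2} sets up the projector and the action. Section {\bf 3} constructs the regular TT gauge, and section {\bf 4} gives the FFBRST transformation. Formula (\ref{main}) is proved in section {\bf 5}, and section {\bf 6} contains final remarks.

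\section{Massive Siegel-Zwiebach action for an arbitrary Young diagram}

Let $\lambda$ have $N$ boxes. On tensors of rank $N$, let $P_{ij}$ exchange the indices $i$ and $j$, and let $t_{ij}$ contract them and put the metric in their place. These operations generate the Brauer algebra, which has a basis of diagrams pairing $2N$ indices. We give a closed loop the value $D-1$, so that $t_{ij}^2=(D-1)t_{ij}$. A dagger denotes the anti-involution fixing $P_{ij}$ and $t_{ij}$.

For a standard tableau $\sigma$ of shape $\lambda$, let $x^\sigma_i$ be the number (\ref{content}) of the box containing $i$. The matrix units $E_{\sigma\tau}$ of Young's orthogonal form obey
\begin{equation}\label{young}
\Big(P_{i,i+1}-\frac1r\Big)E_{\sigma\tau}=\sqrt{1-r^{-2}}\;E_{\sigma'\tau}\,,\qquad r=x^\sigma_{i+1}-x^\sigma_i\,,
\end{equation}
where $\sigma'$ is $\sigma$ with $i$ and $i+1$ exchanged, and the right side is zero if $r=\pm1$. The idempotent $E_\tau=E_{\tau\tau}$ imposes the Young symmetry $\lambda$. Following Nazarov \cite{Naz}, define
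\begin{equation}\label{Pi}
Y_{ij}=1-\frac{t_{ij}}{x_i+x_j}\,,\qquad
Y(x)=Y_{12}Y_{13}\cdots Y_{1N}\,Y_{23}\cdots Y_{N-1,N}\,,\qquad
\Pi=Y(x^\tau)E_\tau\,.
\end{equation}
No denominator vanishes, since two distinct boxes satisfy
\begin{equation}\label{bound}
x_i+x_j\ge D+1-2\ell\ge2\,.
\end{equation}

We include a short proof that $\Pi$ is the traceless projector, because its first step is needed again later. For $P=P_{i,i+1}$, $A=t_{il}$ and $B=t_{i+1,l}$ one has $AB=AP=PB$ and $PA=BP$. Expanding both sides then gives
\begin{equation}
\Big(P-\frac1r\Big)\Big(1-\frac Aa\Big)\Big(1-\frac B{a+r}\Big)=\Big(1-\frac A{a+r}\Big)\Big(1-\frac Ba\Big)\Big(P-\frac1r\Big)\,.
\end{equation}
Factors of $Y$ with disjoint indices commute, so for each $l$ the two factors joining $l$ to $i$ and to $i+1$ can be made adjacent. Also $Y_{i,i+1}$ commutes with $P$. Hence, for arbitrary $x$ and any loop value,
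\begin{equation}\label{exch}
\Big(P_{i,i+1}-\frac1r\Big)Y(x)=Y(x')\Big(P_{i,i+1}-\frac1r\Big)\,,\qquad r=x_{i+1}-x_i\,,
\end{equation}
where $x'$ is $x$ with $x_i$ and $x_{i+1}$ exchanged.

It follows that the elements $F_\sigma=Y(x^\sigma)E_{\sigma\tau}$ obey (\ref{young}) too. Their span is therefore stable under permutations, and $E_\tau\Pi=\Pi$. If $2$ lies in the first row of $\sigma$, then $x_1+x_2=D-1$ and $t_{12}Y_{12}=0$. Otherwise $P_{12}F_\sigma=-F_\sigma$. In both cases $t_{12}F_\sigma=0$, and by stability $t_{ij}\Pi=0$ for all $i,j$. Since $\Pi^\dagger-E_\tau$ consists of diagrams with a contraction, $\Pi^\dagger\Pi=E_\tau\Pi=\Pi$. Thus
\begin{equation}\label{props}
\Pi=\Pi^\dagger=\Pi^2=E_\tau Y(x^\tau)^\dagger\,,\qquad t_{ij}\Pi=\Pi t_{ij}=0\,.
\end{equation}
In a space of dimension or superdimension $D-1$, $\Pi$ projects onto the traceless tensors of symmetry $\lambda$. For a symmetric tensor $g$, we write $\Pi[g]$ for the result of expanding $\Pi$ in diagrams and replacing each line by $g$. For example,
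\begin{equation}\label{Pi2}
\lambda=(2):\qquad \Pi[g]_{AB,CD}=\tfrac12\left(g_{AC}g_{BD}+g_{AD}g_{BC}\right)-\frac{g_{AB}\,g_{CD}}{D-1}\,.
\end{equation}

We now recall the action of \cite{SZ2,Sie}. Enlarge the space-time index space, of signature $(-,+,\dots,+)$, by a spacelike unit vector $z$ and two odd vectors $\chi_\pm$ with $\langle\chi_-,\chi_+\rangle=1$. The result $U$ has superdimension $D-1$. The space ${\cal H}=\Pi\,U^{\otimes N}$ inherits a nondegenerate invariant form $\langle\,,\rangle$. For even vectors $v,u$, the rules
\begin{equation}
Q_\pm(v)\,u=\pm(v\cdot u)\chi_\pm\,,\qquad Q_\pm(v)\chi_\mp=v\,,\qquad Q_\pm(v)\chi_\pm=0
\end{equation}
define odd orthosymplectic generators, which act on tensors as graded derivations and commute with $\Pi$. With the $sp(2)$ generators $L_0\chi_\pm=\pm\chi_\pm$ and $L_\pm\chi_\mp=\chi_\pm$, they satisfy
\begin{equation}\label{osp}
Q_\pm^2=\pm v^2L_\pm\,,\qquad \{Q_+,Q_-\}=v^2L_0\,,\qquad [L_\pm,Q_\mp]=-Q_\pm\,,\qquad [L_\pm,Q_\pm]=0\,.
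\end{equation}
For $j\ge0$ let $\Lambda_j=\{\psi\in{\cal H}:L_0\psi=j\psi,\ L_+\psi=0\}$, and set
\begin{equation}
d_v=Q_+(v):\Lambda_j\to\Lambda_{j+1}\,,\qquad
R_v=Q_-(v)+\frac{L_-Q_+(v)}{j+1}:\Lambda_j\to\Lambda_{j-1}\,.
\end{equation}
Relations (\ref{osp}) give
\begin{equation}\label{hom}
d_v^2=0\,,\qquad R_v^2=0\,,\qquad d_vR_v+\frac{j}{j+1}R_vd_v=j\,v^2\quad\text{on }\Lambda_j\,,\ j\ge1\,.
\end{equation}
The field $\varphi$ takes values in $\Lambda_0$. In momentum space the action is\footnote{As for any single Kaluza-Klein mode, reality assigns factors of $i$ to some components of the fields and ghosts. We suppress these constant phases.}
\begin{equation}\label{SZ}
S_\lambda=-\frac12\int\langle\varphi,{\cal K}\varphi\rangle\,,\qquad {\cal K}=k^2-R_kd_k\,,\qquad k=p+mz\,,\qquad k^2=p^2+m^2\,.
\end{equation}
The operator ${\cal K}$ is symmetric, since $R_kd_k=\frac12[Q_-,Q_+]$ on $\Lambda_0$. By (\ref{hom}), ${\cal K}R_k=0$, so $\delta\varphi=R_k\epsilon$ is a gauge symmetry. For $k^2\neq0$ the same relations give
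\begin{equation}\label{exact}
\ker{\cal K}=R_k\Lambda_1\,,\qquad \ker R_k|_{\Lambda_j}=R_k\Lambda_{j+1}\quad(j\ge1)\,.
\end{equation}
We call the part $\underline\varphi$ of $\varphi$ with only space-time indices the leading tensor. The other components are Stueckelberg and auxiliary fields.

For $\lambda=(2)$, (\ref{SZ}) is a Kaluza-Klein mode $\varphi_{AB}$, $A=(\mu,z)$, of linearized gravity. In $D=26$ it is equivalent to the action used in \cite{PL,PT},
\begin{equation}\label{SZ26}
\begin{split}
S=\frac12\int\Big\{&\tfrac12h_{\mu\nu}(\Box-m^2)h^{\mu\nu}+B_\mu(\Box-m^2)B^\mu-\vartheta(\Box-m^2)\vartheta\\
&+(\partial^\nu h_{\mu\nu}+\partial_\mu\vartheta-mB_\mu)^2+\big(\tfrac14mh+\tfrac32m\vartheta+\partial\cdot B\big)^2\Big\}\,.
\end{split}
\end{equation}
Indeed, with $\omega=\vartheta+h/2$, the gauge transformations of (\ref{SZ26}) shift $h_{\mu\nu}-\eta_{\mu\nu}\omega/10$, $B_\mu$ and $\omega$ by $2\partial_{(\mu}\epsilon_{\nu)}$, $\partial_\mu\epsilon+m\epsilon_\mu$ and $-5m\epsilon$. Up to normalization these are the shifts of $\varphi_{\mu\nu}$, $\varphi_{\mu z}$ and $\varphi_{zz}$. Both actions become the Fierz-Pauli action when the last two fields are gauged away.

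\section{A Transverse-Traceless Gauge-Fixing Regular in All Sectors}

We write Feynman propagators as $-iG$, with $G$ the inverse of the kinetic matrix. Consider first the gauge $\partial^\mu h_{\mu\nu}=h=0$ of \cite{PL,PT}. The part of the Lagrangian (\ref{SZ26}) containing $\vartheta$ and $\partial\cdot B$ becomes $\frac12\vartheta\,(2p^2+\frac{13}4m^2)\,\vartheta+\frac52m\,\vartheta\,\partial\cdot B$. Inverting this $2\times2$ matrix gives
\begin{equation}\label{div}
G(\partial\cdot B,\partial\cdot B)=\frac{8p^2+13m^2}{25\,m^2}\,.
\end{equation}
So that gauge moves the divergence from the graviton to the vector. The reason is that at $m=0$ it leaves $\delta B_\mu=\partial_\mu\epsilon$ unfixed. We need conditions that remain complete at $m=0$, and they must accommodate the reducible gauge symmetry of mixed tensors.

Introduce the Batalin-Vilkovisky fields \cite{BV} $c_j^l\in\Lambda_j$ for $0\le l\le j$, with $c_0^0=\varphi$, and the multipliers $b^l_j\in\Lambda_j$ for $1\le l\le j$. The ghost numbers are ${\rm gh}\,c_j^0=j$ and ${\rm gh}\,c_{j+1}^{l+1}=-1-{\rm gh}\,c_j^l$. The nilpotent BRST operator acts by
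\begin{equation}\label{BRST}
sc_j^0=R_kc_{j+1}^0\,,\qquad sc_j^l=b_j^l\quad(l\ge1)\,,\qquad sb_j^l=0\,.
\end{equation}
All propagators are rational in $p$, so we may compute them at Euclidean momenta. Choose on each $\Lambda_j$ a positive definite product $(\,,)$ invariant under $O(D)$ and $z\to-z$, such as the sum of squares of components. A star denotes its adjoint. We take the action $S_\lambda+s\Psi$ with
\begin{equation}\label{Psi}
\Psi=\int\Big[(R_vc_1^1,W\varphi)+\frac\xi2(c_1^1,b_1^1)+\sum_{j\ge1}\sum_{l=0}^j(R_vc_{j+1}^{l+1},c_j^l)\Big]\,.
\end{equation}
Here $W=W^*$ is a covariant operator, independent of $m$ and homogeneous polynomial in $p$, such that $(g,Wg)>0$ for all nonzero $g\in R_v\Lambda_1$. The choice $v=p$ gives a family of local Lorenz type gauges. The choice $v=z$, $W=1$, $\xi=0$ gives an algebraic gauge, which we call of unitary type. For the graviton it is the unitary gauge $\varphi_{Az}=0$.

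Let us show that the full kinetic matrix is invertible at $k=v\ne0$. Write $R=R_v$. Up to signs that play no role, the homogeneous field equations are
\begin{align}
\langle\psi,{\cal K}\varphi\rangle\pm(W\psi,Rb_1^1)&=0&&\text{for all }\psi\in\Lambda_0\,,\label{e1}\\
R^*Rc_j^1\pm Rb_{j+1}^1&=0&&(j\ge1)\,,\label{e2}\\
R^*sc_{j-1}^{l-1}\pm Rb_{j+1}^{l+1}&=0&&(j\ge l\ge1)\,,\label{e3}\\
R^*c_{j-1}^{l-1}\pm Rc_{j+1}^{l+1}\pm\xi\,\delta_{j1}b_1^1&=0&&(j\ge l\ge1)\,,\label{e4}
\end{align}
with $R^*$ replaced by $R^*W$ when $j=1$. We use two facts. The spaces $\im R$ and $\im R^*$ are orthogonal. By (\ref{exact}), an element of $\Lambda_j$, $j\ge1$, annihilated by both $R$ and $R^*$ is zero.

Taking $\psi=Rb_1^1$ in (\ref{e1}) gives $Rb_1^1=0$. In (\ref{e2}) and (\ref{e3}) the two terms vanish separately. Hence every $b_j^l$ is annihilated by $R$ and $R^*$, and vanishes. The same equations give $Rc_j^0=Rc_j^1=0$ for $j\ge1$. Equation (\ref{e4}) now gives $Rc_j^l=0$ for $l\ge2$ and $R^*c_j^l=0$ for $j\ge1$, so all ghosts vanish. Finally, ${\cal K}\varphi=0$ makes $\varphi$ pure gauge, and $R^*W\varphi=0$ forces $\varphi=0$.

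For $v=p$, the point $k=v$ is $m=0$. The argument also applies to complex multiples of a real $p$, since each term is merely rescaled. Cramer's rule therefore shows that \emph{in every gauge (\ref{Psi}) with $v=p$, all propagators, including those of the ghosts and multipliers, are regular at $m=0$ whenever $p^2\ne0$.} For $v=z$ the same argument shows that the propagators exist as rational functions.

Next add a coupling $\langle J,\varphi\rangle$, where $J$ has symmetry $\lambda$ and only even indices. For $k^2\neq0$,
\begin{equation}\label{inv}
\langle J,R_k\Lambda_1\rangle=0\quad\Longleftrightarrow\quad d_k\Pi J=0\,.
\end{equation}
The left side implies $R_kd_k\Pi J=0$, by the symmetry of $R_kd_k$, and applying $d_k$ gives the right side. Conversely, the right side implies $\Pi J={\cal K}\Pi J/k^2$, which is orthogonal to $R_k\Lambda_1$.

For such a gauge-invariant source, (\ref{e1}) acquires the right side $\langle\psi,J\rangle$. Taking $\psi\in R_k\Lambda_1$ still gives $R_vb_1^1=0$ for $k$ near $v$. Thus $\varphi=\Pi J/k^2$ up to a gauge transformation. By rationality, in all our gauges and for any two gauge-invariant sources,
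\begin{equation}\label{Ginv}
G(J',J)=\frac{\langle J',\Pi J\rangle}{p^2+m^2}\,.
\end{equation}
In particular, every $J$ transverse to $k$ is gauge invariant. Evaluating $\varphi$ on vectors $u-(p\cdot u)z/m$, with $u$ along space-time, therefore defines a gauge-invariant tensor. By (\ref{Ginv}) its propagator is $\Pi[\eta+pp/m^2]/(p^2+m^2)$. This is the analogue of the Fierz-Pauli propagator, with its inverse powers of $m$.

We can now construct the TT gauge. Given $\varphi$, consider the elements $g\in R_p\Lambda_1$ that minimize the Euclidean norm $|\underline\varphi-\underline g|$. Among them, let ${\cal N}\varphi$ be the one that minimizes $(\varphi-g,\varphi-g)$. Then ${\cal N}$ is a linear projection onto $R_p\Lambda_1$. It is $O(D)$-covariant and depends only on the line through $p$, so it is a polynomial in $p_\mu p_\nu/p^2$. For a sufficiently large integer $a$,
\begin{equation}\label{TTgauge}
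v=p\,,\qquad W=(p^2)^a\,{\cal N}^*{\cal N}\,,\qquad\xi=0
\end{equation}
is a local gauge of the family (\ref{Psi}). We claim that \emph{in this gauge the propagator of the leading tensor is}
\begin{equation}\label{GTT}
G_{\underline\varphi\,\underline\varphi}=\frac{\Pi[\theta]}{p^2+m^2}\,,\qquad\theta_{\mu\nu}=\eta_{\mu\nu}-\frac{p_\mu p_\nu}{p^2}\,.
\end{equation}
Since $\theta$ has rank $D-1$, the numerator is the TT projector of symmetry $\lambda$.

By (\ref{e4}), the gauge condition is ${\cal N}\varphi=0$. It makes $\underline\varphi$ orthogonal to the space ${\cal G}$ of leading tensors of $R_p\Lambda_1$, so sources in ${\cal G}$ decouple. They are also annihilated by $\Pi[\theta]$, because transverse tensors are orthogonal to ${\cal G}$ by (\ref{inv}). It is thus enough to test (\ref{GTT}) on space-time sources $J,J'$ orthogonal to ${\cal G}$. For these, $\Phi=\Pi J$ obeys $d_p\Phi=0$ by (\ref{inv}), and $d_z\Phi=0$ because $J$ has no $z$ or odd index. The same holds for $\Phi'=\Pi J'$. Hence (\ref{Ginv}) applies, and it remains to compute $\langle\Phi',\Phi\rangle$.

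We use the cancellation between two even and two odd directions, as in the Parisi-Sourlas mechanism \cite{PS}. The operator $q=Q_+(p+i|p|z)$ squares to zero and annihilates $\Phi$ and $\Phi'$. It vanishes on the image of $\theta$. On the complementary span of $p,z,\chi_\pm$, its kernel and image are both spanned by $p+i|p|z$ and $\chi_+$. So $1-\theta=\{q,\beta\}$ on $U$ for some odd $\beta$. With $\hat\theta=\theta^{\otimes N}$,
\begin{equation}
1-\hat\theta=\Big\{q,\ \sum_{i=1}^N\theta^{\otimes(i-1)}\otimes\beta\otimes1^{\otimes(N-i)}\Big\}\,,\qquad \hat\theta q=0\,.
\end{equation}
Therefore $\Phi=\hat\theta\Phi+qX$ for some $X$. Pairing with $\Phi'$ gives $\langle\Phi',\Phi\rangle=\hat\theta\Phi'\cdot\hat\theta\Phi$. Applying $\hat\theta t_{ij}$ shows that $\hat\theta\Phi$ is traceless. Moreover $\hat\theta\Phi$ has symmetry $\lambda$ and differs from $\hat\theta J$ by terms containing a factor $\theta_{\mu\nu}$. Hence $\hat\theta\Phi=\Pi[\theta]J$ and $\langle\Phi',\Phi\rangle=J'\cdot\Pi[\theta]J$, which proves (\ref{GTT}).

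For the graviton, with $(\varphi,\varphi)=\varphi_{AB}\varphi^{AB}$, the condition ${\cal N}\varphi=0$ is simply $p^\mu\varphi_{\mu A}=0$, and $W=1$ already imposes it. In a source we may then drop the components along $p$ and replace $z$ by $z-mp/p^2$, which is transverse to $k$. Equations (\ref{Pi2}) and (\ref{Ginv}) give (\ref{GTT}) together with
\begin{equation}
G_{\mu z,\nu z}=\frac{\theta_{\mu\nu}}{2p^2}\,,\qquad
G_{\mu\nu,zz}=-\frac{\theta_{\mu\nu}}{(D-1)\,p^2}\,,\qquad
G_{zz,zz}=\frac{D-2}{D-1}\,\frac{p^2+m^2}{p^4}\,.
\end{equation}
At $D=26$ the graviton propagator is that of \cite{PL,PT}, up to normalization, while the divergence (\ref{div}) has disappeared.

\section{Relating the Gauges through a FFBRST Transformation}

Joglekar and Mandal \cite{JM} showed that a BRST transformation with a finite field-dependent parameter can change the gauge through its Jacobian. We use that Jacobian in the closed form of \cite{LL}. Let $s$ be nilpotent, act from the right and preserve the measure $d\mu$. Then, for an odd functional $\Theta$, the change of variables $\phi\to\phi+(s\phi)\Theta$ on all fields $\phi$ has Berezinian $(1+s\Theta)^{-1}$. These hypotheses hold for (\ref{BRST}), which is linear and never maps a field to itself.

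Let $\Psi_u$ be the gauge fermion of unitary type, let $\Psi$ be any other, and put $\Delta=\Psi-\Psi_u$. We choose
\begin{equation}
\Theta=\Delta\,\frac{e^{-is\Delta}-1}{s\Delta}\,,
\end{equation}
understood as a power series in $s\Delta$. Since $s^2=0$, we have $1+s\Theta=e^{-is\Delta}$, and the Berezinian is $e^{is\Delta}$. Since $\Theta^2=0$, any BRST-invariant functional ${\cal O}$ is unchanged, and so is the action. Therefore
\begin{equation}\label{equiv}
\int d\mu\;{\cal O}\,e^{i(S_\lambda+s\Psi_u)}=\int d\mu\;{\cal O}\,e^{i(S_\lambda+s\Psi)}\,.
\end{equation}
This connects the unitary type gauge to (\ref{TTgauge}) for every $\lambda$ and $D$. The transformation of \cite{PT} is the case $\lambda=(2)$, $D=26$, with the gauge fermion chosen there. Equation (\ref{equiv}) has the usual status of a change of variables in a path integral. The only consequence needed below is the gauge independence of (\ref{Ginv}), which was obtained above by linear algebra.

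\section{The Exact Discontinuity}

A finite limit need not be the massless theory of the same Young symmetry. To identify it, couple the leading tensor to a source $J(p)$ that is independent of $m$ and conserved on every index. By (\ref{Ginv}), the exchange amplitude is
\begin{equation}
{\cal A}_m=\frac{\bar J\cdot\Pi[\eta]J}{p^2+m^2}\ \longrightarrow\ {\cal A}_0=\frac{\bar J\cdot\Pi[\eta]J}{p^2}\,.
\end{equation}
At a nonzero null momentum, $J$ is a tensor over $p^\perp$, and its components along $p$ drop out of all contractions. Only its image ${\cal J}$ over the transverse space $V_0=p^\perp/p\cong\mathbb R^{D-2}$ matters. Any ${\cal J}$ of symmetry $\lambda$ can occur: a representative extends to a conserved source at nearby momenta by projecting each index onto $p^\perp$ along a fixed vector.

Put $V=V_0\oplus\mathbb Re$, with $e$ a unit vector orthogonal to $V_0$. Since $\dim V=D-1$, $\Pi$ acts on $V^{\otimes N}$ as an orthogonal projector, and the residue of ${\cal A}_0$ is $|\Pi{\cal J}|^2$. The classical branching rule \cite{Pro} states that under $O(D-2)$
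\begin{equation}\label{branch}
\Pi\,V^{\otimes N}=\bigoplus_\mu H_\mu\,,\qquad\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots\,.
\end{equation}
Here $H_\mu$ is irreducible of type $\mu$, and each allowed $\mu$ occurs once. Allowed means that the first two columns of $\mu$ have at most $D-2$ boxes in total. The inequalities say that $\lambda/\mu$ is a horizontal strip, with at most one box in each column.

Let $\rho$ be the orthogonal projection onto $V_0^{\otimes N}$. By Schur's lemma, $\Pi\rho\Pi$ acts on $H_\mu$ as a number $w_{\lambda\mu}$. This number does not depend on the tableau $\tau$, because $\rho$ commutes with the $E_{\sigma\tau}$. The operator $\rho\Pi\rho$ has the same nonzero eigenvalues, on the spaces $\rho H_\mu$. If ${\cal J}_\mu$ denotes the orthogonal projection of ${\cal J}$ onto $\rho H_\mu$, then
\begin{equation}\label{res}
\mathop{\rm Res}_{p^2=0}{\cal A}_0=\sum_\mu w_{\lambda\mu}\,|{\cal J}_\mu|^2\,.
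\end{equation}
Each term is the residue for a massless particle of type $\mu$. A single massless particle of type $\lambda$ would give only $|{\cal J}_\lambda|^2$, where ${\cal J}_\lambda$ is the traceless part of ${\cal J}$. We shall prove that \emph{$w_{\lambda\mu}$ vanishes when $n=|\lambda|-|\mu|$ is odd, and that for even $n$ it is strictly positive and given by (\ref{main}).} For $n=0$ the formula reads $w_{\lambda\lambda}=1$.

We begin by writing down a vector of $H_\mu$. Fix a standard tableau $\tau_0$ of shape $\mu$ and a nonzero traceless tensor $T=E_{\tau_0}T$ over $V_0$. Put $y=T\otimes e^{\otimes n}$. The permutations of $y$ span the representation of the symmetric group induced from $\mu$ and the trivial representation of $S_n$. By Pieri's rule it contains $\lambda$. Hence $E_\tau y\ne0$ for some standard tableau $\tau$ of shape $\lambda$ extending $\tau_0$, and we use this $\tau$.

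In $\Pi=E_\tau Y^\dagger$, the factors $Y_{ij}$ with $i\le|\mu|$ act first. They leave $y$ unchanged, since $T$ is traceless and orthogonal to $e$. Thus
\begin{equation}\label{vec}
\Pi y=E_\tau\big(T\otimes Y^\dagger e^{\otimes n}\big)\in H_\mu\,.
\end{equation}
From now on $Y$ denotes the product (\ref{Pi}) for the last $n$ indices alone, renumbered $1,\dots,n$. Its arguments are the shifted contents of the strip.

The tensor $Y^\dagger e^{\otimes n}$ is a linear combination of products of $e$'s and metrics of $V$. The projection $\rho$ keeps only the terms with no $e$. For odd $n$ there are none, and $\rho\Pi y=0$. For even $n$ they become products of $n/2$ metrics of $V_0$, and the sum of their coefficients is $u^{\otimes n}\cdot Y^\dagger e^{\otimes n}$, for any unit vector $u\in V_0$. Now apply $\Pi$ again. It annihilates every tensor containing the metric of $V$, so each metric of $V_0$ may be replaced by $-e\otimes e$. All terms then become multiples of $\Pi y$:
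\begin{equation}\label{eig}
\Pi\rho\,\Pi y=Z_n\,\Pi y\,,\qquad Z_n(x_1,\dots,x_n)=(-1)^{n/2}\;u^{\otimes n}\cdot Y^\dagger e^{\otimes n}\,.
\end{equation}

We must check that $\Pi y\ne0$ and evaluate $Z_n$. For both, expand in an orthonormal basis containing $e$ and $u$, and view $Y^\dagger$ as a lattice of $n$ lines. Lines $i$ and $j$ meet once, at a vertex with weight $Y_{ij}$, and each line meets the others in increasing order. A vertex either transmits both labels or turns an equal pair into an equal pair. This gives a freezing rule: if one line enters a vertex with some label and the other line leaves it with the same label, then all four labels agree, and the weight is $1-1/(x_i+x_j)$.

The vertex $(1,n)$ is the last on line $1$ and the first on line $n$. For $1<j<n$, the vertex $(1,j)$ is the first on line $j$, and $(j,n)$ is the last on line $j$. If all external labels are $e$, the rule freezes $(1,n)$, then $(1,n-1),\dots,(1,2)$, and then $(2,n),\dots,(n-1,n)$. What remains is the same lattice for the lines $2,\dots,n-1$. By induction and (\ref{bound}),
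\begin{equation}\label{ee}
e^{\otimes n}\cdot Y^\dagger e^{\otimes n}=\prod_{i<j}\Big(1-\frac1{x_i+x_j}\Big)>0\,.
\end{equation}
Every component of $E_\tau y$ has exactly $n$ indices along $e$. By (\ref{vec}), $E_\tau y\cdot\Pi y$ is therefore $|E_\tau y|^2$ times (\ref{ee}). So $\Pi y\ne0$, and $w_{\lambda\mu}$ equals $0$ for odd $n$ and $Z_n$ for even $n$.

We evaluate $Z_n$ by the Izergin-Korepin method, as in \cite{Kup}, treating the $x_i$ as independent variables. Taking (\ref{exch}) between $e^{\otimes n}$ and $u^{\otimes n}$ shows that $Z_n$ is symmetric. As a function of $x_1$ it is rational, with at most simple poles at $x_1=-x_j$. It vanishes as $x_1\to\infty$, since line $1$ then cannot change its label.

In the residue at $x_1+x_n=0$, the vertex $(1,n)$ is replaced by $-t_{1n}$. Line $n$ enters it with label $e$ and line $1$ leaves it with label $u$. Hence line $1$ enters with $e$ and line $n$ leaves with $u$. All other vertices on these two lines now freeze as before, and
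\begin{equation}\label{rec}
\mathop{\rm Res}_{x_1=-x_n}Z_n=\prod_{j=2}^{n-1}\Big(1-\frac1{x_j-x_n}\Big)\Big(1-\frac1{x_j+x_n}\Big)\;Z_{n-2}(x_2,\dots,x_{n-1})\,.
\end{equation}
Together with $Z_0=1$, these properties determine $Z_n$ by partial fractions:
\begin{equation}\label{pf}
Z_n=\sum_{l=2}^n\frac{Z_{n-2}\big((x_j)_{j\ne1,l}\big)}{x_1+x_l}\prod_{j\ne1,l}\Big(1-\frac1{x_j-x_l}\Big)\Big(1-\frac1{x_j+x_l}\Big)\,.
\end{equation}

The right side of (\ref{main}) has the same properties. The Pfaffian is antisymmetric in the $x_i$, so the whole expression is symmetric and regular at $x_i=x_j$. The prefactor cancels the poles at $x_i+x_j=1$. As $x_1\to\infty$ the prefactor is bounded and the Pfaffian tends to zero. Finally, the pole at $x_1+x_2=0$ comes only from the $(1,2)$ entry, which multiplies the Pfaffian of the other variables. The residue is the expression for $n-2$ variables times
\begin{equation}
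\prod_{j>2}\frac{(x_1+x_j-1)(x_2+x_j-1)}{(x_1-x_j)(x_2-x_j)}\bigg|_{x_1=-x_2}=\prod_{j>2}\Big(1-\frac1{x_j-x_2}\Big)\Big(1-\frac1{x_j+x_2}\Big)\,,
\end{equation}
in agreement with (\ref{rec}). This proves (\ref{main}). The contents of a horizontal strip are distinct and obey (\ref{bound}), so they can be substituted directly.

Positivity is not apparent from the Pfaffian, but it follows from the lattice. By (\ref{pf}), the function $Z_n$ does not depend on the dimension of the space of labels, so we may use $e$ and $u$ only. This is the six-vertex model on Kuperberg's off-diagonally symmetric domain. By (\ref{bound}), the vertices that keep their labels have positive weight. The flips $ee\to uu$ and $uu\to ee$ have weight $-1/(x_i+x_j)$. Flips of the first kind outnumber those of the second by $n/2$, so every configuration contributes positively to $Z_n$. Configurations exist, since those with exactly $n/2$ flips are the pairings of the $n$ lines. For even $n$ we conclude that
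\begin{equation}
w_{\lambda\mu}>0\,,\qquad w_{\lambda\mu}=\frac{(n-1)!!}{D^{n/2}}\big(1+O(1/D)\big)\quad\text{as }D\to\infty\text{ at fixed }\lambda,\mu\,.
\end{equation}

It follows that \emph{the discontinuity is absent for all conserved sources if and only if $\lambda$ has at most one column.} For a single column, a horizontal strip has at most one box, so only $\mu=\lambda$ contributes to (\ref{res}). With two or more columns there is always an allowed $\mu$ with even $n\ge2$. If $2\ell=D-1$ and $\lambda_\ell\ge2$, shorten the last row by an even number of boxes to length $0$ or $1$. Otherwise remove the bottom box of each of the last two columns.

Let us compare with the known cases. For a single row of $N$ boxes, take $x_1$ in (\ref{pf}) to be the largest content. Only the term with $x_l=x_1-1$ survives, and the product telescopes to
\begin{equation}
w_{(N),(N-2f)}=\prod_{i=1}^f\frac{2i-1}{D+2N-3-2i}\,.
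\end{equation}
For the graviton, the scalar has weight $1/(D-1)$. In $D=26$ the residue is thus $|{\cal J}|^2-|{\rm tr}{\cal J}|^2/25$, whereas general relativity has $24$ in place of $25$. The finite propagator of \cite{PL,PT} therefore retains the full vDVZ discontinuity. For $D=4$ and $N=4$ the weights are $1$, $\frac17$ and $\frac3{35}$. Between the fourth powers of two unit vectors at angle $\alpha$ they give
\begin{equation}
\tfrac18\cos4\alpha+\tfrac17\cdot\tfrac12\cos2\alpha+\tfrac3{35}\cdot\tfrac38=\cos^4\alpha-\tfrac67\cos^2\alpha+\tfrac3{35}\,,
\end{equation}
which is the monic Legendre polynomial, in agreement with \cite{FMS1,HKSW}.

For mixed symmetry, a strip of two boxes has weight $1/(x_1+x_2)$. Some examples with two and four boxes are
\begin{equation}
\begin{gathered}
w_{(2,1),(1)}=\frac1{D-2}\,,\qquad w_{(2,2),(2)}=\frac1{D-3}\,,\qquad w_{(4,1),(1)}=\frac3{D(D+3)}\,,\\[4pt]
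w_{(4,2),(2)}=\frac{3D^2-3D-16}{(D-3)\,D\,(D+1)(D+3)}\,.
\end{gathered}
\end{equation}
The last numerator has no rational root. The simple product form found for symmetric tensors does not persist for general diagrams.

\section{Conclusion}

For every massive bosonic particle in $D\ge4$ we have found a local covariant gauge with a TT propagator for the leading tensor and a finite massless limit in all sectors. A single FFBRST transformation relates it to a gauge of unitary type. We have also determined the gauge-independent content of the limit. It is the sum (\ref{res}) of massless exchanges with the weights (\ref{main}), and only differential forms escape the discontinuity.

These results concern free fields in flat space coupled to external sources, and the propagator limit is taken at fixed $p^2\ne0$. For general $\lambda$ the gauge (\ref{TTgauge}) may contain higher derivatives, and we have not located the gauge-dependent poles of its auxiliary propagators at $m\ne0$. Natural next steps are the corresponding weights for fermions and their deformation in (anti-)de Sitter space, where the symmetric case is known \cite{FMS2}.

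\end{document}
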